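\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{completenesstheorem}{Completeness Theorem}
\newtheorem*{sharpnesstheorem}{Sharpness Theorem}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

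\title[Andr\'e--Quillen completeness is adic completeness]
{Andr\'e--Quillen completeness of simplicial algebras\\ is adic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the Andr\'e--Quillen completion of an arbitrary simplicial non-unital commutative algebra $X$, over any commutative ring, with its derived adic completion. If $\pi_0X$ is \emph{tame}, for instance nilpotent or finitely generated as an ideal, then $X$ is complete exactly when its homotopy groups are derived complete at each element of $\pi_0X$. Tameness is the weakest hypothesis on $\pi_0X$ under which this criterion holds, and it is necessary for completeness when $\pi_0X$ is countably generated. In general there is no criterion in terms of homotopy groups: over every nonzero ring we construct a complete $X$ for which $\pi_0X$ is not complete.
\end{abstract}

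\maketitle

Fix a nonzero commutative ring $k$, and write $s\calC$ for the model category of simplicial non-unital commutative $k$-algebras. Following Radulescu-Banu \cite{RB}, each $X\in s\calC$ has a Bousfield--Kan completion $X^\wedge$ with respect to Andr\'e--Quillen homology, and $X$ is called \emph{complete} if it is equivalent to $X^\wedge$ by the canonical map. Donovan \cite{Don} proved that $X$ is complete if $k$ is a field and $\pi_0X=0$. Our aim is to decide which algebras are complete when both hypotheses are dropped.

Two definitions are needed. A discrete algebra $I$ is \emph{tame} if every sequence in $I$ that tends to zero $I$-adically lies in a finitely generated ideal of $I$. This holds if some power of $I$ lies in a finitely generated ideal. An $I$-module $N$ is \emph{elementwise complete} if, for each $f\in I$, both $\lim$ and $\lim^1$ vanish on the tower $N\xleftarrow{f}N\xleftarrow{f}\cdots$. We write $cX$ for a cofibrant replacement of $X$, and $P^ncX$ for its $n^\textup{th}$ power.

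\begin{completenesstheorem}
Let $X\in s\calC$, and put $I=\pi_0X$.
\begin{enumerate}
\item There is a natural equivalence $X^\wedge\simeq\holim_n cX/P^ncX$ of simplicial algebras under $cX$.
\item If $I$ is tame, then $X$ is complete if and only if every $\pi_qX$ is elementwise complete. In particular, $X$ is complete if $I$ is nilpotent.
\item Suppose that $I$ is countably generated as an ideal, or that $I/I^2$ is a finitely generated $k$-module. Then $X$ is complete if and only if some power of $I$ lies in a finitely generated ideal of $I$ and every $\pi_qX$ is elementwise complete.
\end{enumerate}
\end{completenesstheorem}

Part (1) comes from a comparison of towers, which also shows that the Adams tower of $X$ is pro-trivial on homotopy groups precisely when $\pi_0X$ is nilpotent (Corollary \ref{cor:protrivial}).

One would like a criterion such as (2) or (3), in terms of $\pi_*X$, that is valid for all $X$. None exists.

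\begin{sharpnesstheorem}\
\begin{enumerate}
\item Let $I$ be a discrete algebra which is elementwise complete but not tame. Then some $X\in s\calC$ with $\pi_0X=I$ has elementwise complete homotopy groups and is not complete.
\item There is a complete $X\in s\calC$, with $\pi_qX=0$ for $q\geq2$, such that $\pi_0X$ is not complete. Consequently, there are two simplicial algebras with isomorphic graded algebras of homotopy groups, exactly one of which is complete.
\end{enumerate}
\end{sharpnesstheorem}

Most work since \cite{Don} concerns algebras over operads in stable categories. In that setting Ching and Harper proved that connected algebras are complete \cite{CH1}, and that strictly nilpotent algebras are retracts of their completions \cite{CH2}. The closest result to ours is due to Heuts \cite{Heuts}, who showed that homological completion agrees with nilpotent completion for operads with ``good completion'', and that a limit of nilpotent algebras need not be complete. His theorem gives part (1) of the completeness theorem over a field of characteristic zero. In other characteristics, simplicial commutative algebras fall outside the operadic framework. There, Brantner and Mathew \cite{BM} established Koszul duality for complete local Noetherian algebras, and Marlasca Aparicio \cite{MA} studies it for nilpotent thickenings.

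Completion of modules at a finitely generated ideal is well understood \cite{Stacks,Pos}. Gardner and Hekking \cite{GH} compare derived completeness with derived adic completeness for general derived ideals, and prove them equivalent under finite generation. The closely related Adams completion of a ring map is treated in \cite{Car} and \cite[\S4.1]{BBST}. As far as we know, the following are new: part (1) of the completeness theorem in positive and mixed characteristic, the criterion (2) beyond finitely generated ideals, the finiteness forced in (3), and the sharpness theorem.

Section \ref{sec:completion} recalls the completion functor. Section \ref{sec:adic} studies the adic tower of a module, and Section \ref{sec:relation} compares it with the Adams tower. The completeness theorem is finished in Section \ref{sec:criteria}, and the sharpness theorem is proved in Section \ref{sec:sharp}. The appendix supplies the vanishing result for Koszul homology on which the counterexample depends.

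\section{The completion functor}\label{sec:completion}

An \emph{algebra} is a non-unital commutative $k$-algebra $Y$. We put $Y^+=k\oplus Y$. A $Y$-module is a $Y^+$-module, and an ideal of $Y$ is an ideal of $Y^+$ contained in $Y$. Let $P^nY$ be the $n^\textup{th}$ power of $Y$, let $QY=Y/P^2Y$, and let $K$ be the right adjoint of $Q$, which gives a $k$-module the zero product. These functors are applied levelwise to simplicial objects. A simplicial algebra is \emph{levelwise free} if each of its levels is a retract of a free algebra. Cofibrant algebras are levelwise free, and for levelwise free $Y$ we have
\begin{equation}\label{eq:gr}
P^jY/P^{j+1}Y\cong\Sym^jQY .
\end{equation}

Let $(c,\epsilon,\psi)$ be a cofibrant replacement comonad on $s\calC$; the construction in \cite{RB,BR} applies over any $k$. Radulescu-Banu's resolution is the coaugmented cosimplicial object
\[\calX^s=c(KQc)^{s+1}X\qquad(s\geq-1).\]
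Its cofaces apply $c\xrightarrow{\psi}cc\to cKQc$ to one copy of $c$, and its codegeneracies apply $QcK\xrightarrow{Q\epsilon K}QK=\mathrm{id}$ to one interior copy. In $Q\calX^s$ the leftmost copy of $c$ can be removed in the same way, so $Q\calX^\bullet$ has an extra codegeneracy; it is the cobar resolution of the coalgebra $QcX$ over the comonad $QcK$. By definition $X^\wedge=\Tot\calX^\bullet$, and $X$ is complete if $cX\to X^\wedge$ is a weak equivalence. We take the \emph{Adams tower} to be
\[D_{n+1}X=\hofib(cX\to\Tot_n\calX^\bullet),\]
in agreement with \cite[Proposition 3.1]{Don}.

We regard simplicial modules as chain complexes, and write $\pi_q$ for homology. Fibers and homotopy limits of modules are formed in the unbounded derived category. Those formed in $s\calC$ are their connective covers.

A tower of complexes $\{M_n\}$ is \emph{pro-null} if for all $q$ and $n$ the map $\pi_qM_{n'}\to\pi_qM_n$ vanishes for large $n'$. Such a tower has zero homotopy limit. If two towers in a fiber sequence are pro-null, so is the third. A map of towers is a \emph{pro-equivalence} if its fiber is pro-null; these maps have the two-out-of-three property. We shall often use the following \emph{diagonal principle}: if a double tower $\{M_{m,n}\}$ is pro-null in $m$ for each fixed $n$, then $\{M_{n,n}\}$ is pro-null. Indeed, $M_{m,m}\to M_{n,n}$ factors through $M_{m,n}$.

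\section{The adic tower}\label{sec:adic}

For a levelwise free $Y\in s\calC$ and a simplicial $Y$-module $M$, define a tower $\Gamma^YM$ over $M$ by
\[\Gamma^Y_nM=P^nY\Lotimes_{Y^+}M .\]
Call $M$ \emph{nilpotent} if each $\pi_qM$ is killed by some power of $\pi_0Y$. The computation of Tor in the next proof goes back to Quillen \cite{Qui}.

\begin{lem}\label{lem:nilpotent}
If $M$ is nilpotent, then $\Gamma^YM$ is pro-null.
\end{lem}
\begin{proof}
The group $\pi_q\Gamma^Y_nM$ depends only on the $q^\textup{th}$ Postnikov section of $M$. That section is a finite extension of shifts of constant modules killed by $Y$. So we may assume that $M$ is such a module.

Let $S=\Sym V$ for a free $k$-module $V$, with augmentation ideal $J$, and let $n\geq1$. The Koszul complex $\bigwedge^*V\otimes_kJ^n\otimes_kM$ computes $\Tor^S_*(J^n,M)$. Its part of weight $w\geq n$ is the portion in degrees $i\leq w-n$ of the contractible complex $\bigwedge^iV\otimes_k\Sym^{w-i}V\otimes_kM$. Thus $\Tor_i^S(J^n,M)$ is concentrated in weight $n+i$, and so
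\[\Tor^S_i(J^{n+1},M)\to\Tor^S_i(J^n,M)\]
is zero. This vanishing passes to retracts of $J$. Hence $\Gamma^Y_{n+1}M\to\Gamma^Y_nM$ induces zero on the first page of the spectral sequence
\[E^1_{s,i}=\Tor_i^{Y_s^+}(P^nY_s,M)\Longrightarrow\pi_{s+i}\Gamma^Y_nM .\]
The filtration on $\pi_q$ has $q+1$ steps, so $\pi_q\Gamma^Y_{n+q+1}M\to\pi_q\Gamma^Y_nM$ is zero.
\end{proof}

The next lemma says that the adic tower depends very little on $Y$. Results of this kind for Adams completion appear in \cite{Car}.

\begin{lem}\label{lem:change}
Let $Y\to Z\to X$ be maps in $s\calC$, with $Y$ and $Z$ levelwise free. Let $\fy\subseteq\fz$ be the ideals of $\pi_0X$ generated by the images of $\pi_0Y$ and $\pi_0Z$. If $\fy$ contains a power of $\fz$, then $\Gamma^YM\to\Gamma^ZM$ is a pro-equivalence for every simplicial $X$-module $M$.
\end{lem}
\begin{proof}
Write $\otimes$ for the derived tensor product over $X^+$. Put $U=\Gamma^YX^+$ and $V=\Gamma^ZX^+$, so that the map in question is $U\otimes M\to V\otimes M$.

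Let $G$ and $H$ each be one of $U$ and $V$. The cofiber $X^+/H_n$ of $H_n\to X^+$ is a simplicial ring under $X^+$, whose $\pi_0$ is $\pi_0X^+/\fy^n$ or $\pi_0X^+/\fz^n$. So $(X^+/H_n)\otimes M$ is nilpotent over both $Y$ and $Z$. By Lemma \ref{lem:nilpotent}, $G_m\otimes(X^+/H_n)\otimes M$ is pro-null in $m$. By the diagonal principle and symmetry, both projections
\[G_n\otimes M\longleftarrow G_n\otimes H_n\otimes M\longrightarrow H_n\otimes M\]
are pro-equivalences. The map $U_n\otimes V_n\otimes M\to V_n\otimes V_n\otimes M$ commutes with the second projections, so it is a pro-equivalence. Under the first projections it covers $U_n\otimes M\to V_n\otimes M$, which is therefore a pro-equivalence.
\end{proof}

Now let $X$ be arbitrary, with $I=\pi_0X$. Given a family $E$ of vertices of $X$, let $S_E=k[t_e:e\in E]$, with augmentation ideal $J_E$. Regarding $J_E$ as a constant simplicial algebra, we have a map $J_E\to X$ sending $t_e$ to $e$. For a simplicial $X$-module $M$ put $\Gamma^EM=\Gamma^{J_E}M$ and
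\[\Lambda^EM=\holim_n\,(S_E/J_E^n)\Lotimes_{S_E}M,\]
so that $\holim\Gamma^EM$ is the fiber of $M\to\Lambda^EM$. If $M$ is represented by a non-negatively graded complex $F$ of free $S_E$-modules, then $\Lambda^EM$ is the termwise $J_E$-adic completion $\widehat F$.

Call $E$ \emph{large} if the ideal of $I$ that it generates contains a power of $I$. The map $J_E\to X$ lifts to $cX$, so for large $E$ Lemma \ref{lem:change} gives a pro-equivalence $\Gamma^EM\to\Gamma^{cX}M$. We say that the module $M$ is \emph{complete} if $\holim\Gamma^EM\simeq0$ for one large $E$, or equivalently for all. Nilpotent modules are complete. So are retracts of complete modules, and if two terms of a fiber sequence are complete then so is the third.

\begin{lem}\label{lem:elementwise}\
\begin{enumerate}
\item If $M$ is complete, then each $\pi_qM$ is elementwise complete.
\item If each $\pi_qM$ is elementwise complete and $E$ is a finite family of vertices, then $\holim\Gamma^EM\simeq0$.
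\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $E=X_0$ and $e\in E$. Since $t_e$ acts nilpotently on $S_E/J_E^n$, interchanging homotopy limits shows that the tower $\Lambda^EM\xleftarrow{t_e}\Lambda^EM\xleftarrow{t_e}\cdots$ has zero homotopy limit. Now use the Milnor sequence.

For (2), the tower $S_E/J_E^n$ is pro-isomorphic to the tower $S_E/(t_e^n:e\in E)$, whose terms are resolved by Koszul complexes. Thus $\Lambda^E$ is the usual derived completion at the finitely generated ideal $J_E$. A complex is equivalent to this completion when the $\lim$ and $\lim^1$ of multiplication by each generator vanish on each of its homology modules \cite[Tags 091P, 091Q, 091Z]{Stacks}.
\end{proof}

\section{Relationship between the Adams tower and the adic tower}\label{sec:relation}

Let $Z$ be a coaugmented cosimplicial simplicial module. Write $T_nZ$ for the total complex of the part of its normalized cochain complex in cosimplicial degrees $0,\dots,n$, and $F_nZ$ for the fiber of $Z^{-1}\to T_nZ$. Both functors take short exact sequences to fiber sequences. The object $Z$ is Reedy fibrant \cite[X.4.9]{BK}, and $\Tot_nZ$ is the connective cover of $T_nZ$. This section is devoted to the following comparison.

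\begin{prop}\label{prop:towers}
For every $X\in s\calC$, the natural maps under $cX$
\[T_n\calX^\bullet\xrightarrow{\ \alpha\ }T_n(\calX^\bullet/P^n\calX^\bullet)\xleftarrow{\ \beta\ }cX/P^ncX\]
are pro-equivalences.
\end{prop}

Before proving it, we draw the consequences.

\begin{proof}[Proof of the completeness theorem, part (1)]
The maps $\alpha$ and $\beta$ become equivalences on taking homotopy limits. Their connective covers underlie maps in $s\calC$ under $cX$, and these give equivalences
\[X^\wedge\longrightarrow\holim_n\Tot_n(\calX^\bullet/P^n\calX^\bullet)\longleftarrow\holim_ncX/P^ncX.\qedhere\]
\end{proof}

\begin{cor}\label{cor:modules}
The algebra $X$ is complete if and only if the $X$-module $X$, or equivalently $X^+$, is complete. Completeness is unchanged by restriction of scalars along a ring map $k'\to k$.
\end{cor}
\begin{proof}
The tower $cX/P^ncX$ consists of surjections, so its homotopy limit in complexes is connective. Thus $X$ is complete if and only if $\holim P^ncX\simeq0$. This tower is $\Gamma^{cX}X^+$, and $X^+/X=k$ is a nilpotent module. For the last statement take $E=X_0$. The module $J_E^n$ formed over $k$ is the derived base change of the one formed over $k'$, so $\Gamma^EX$ is the same over both rings.
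\end{proof}

\begin{cor}\label{cor:protrivial}
For each $q\geq0$ the towers $\{\pi_qD_nX\}$ and $\{\pi_qP^ncX\}$ are pro-isomorphic. They are pro-trivial for all $q$ if and only if $\pi_0X$ is nilpotent.
\end{cor}
\begin{proof}
For the first statement, take the fibers of the maps from $cX$ in Proposition \ref{prop:towers}. If $\pi_0X$ is nilpotent, apply Lemma \ref{lem:nilpotent} to the $cX$-module $(cX)^+$. Conversely, the image of $\pi_0P^ncX$ in $\pi_0X$ is $(\pi_0X)^n$.
\end{proof}

The device of filtering the cosimplicial resolution by the adic tower is used for operadic algebras in \cite{CH2,Sch}. The input that makes it converge here is Lemma \ref{lem:nilpotent}.

\begin{proof}[Proof of Proposition \ref{prop:towers}]
The fiber of $\alpha$ is $T_nP^n\calX^\bullet$. For $s\geq0$, the algebra $\calX^s$ is cofibrant and $\pi_0\calX^s$ has square zero. So $\{P^m\calX^s\}_m$ is pro-null, by Lemma \ref{lem:nilpotent}. For fixed $n$, the tower $\{T_nP^m\calX^\bullet\}_m$ is a finite extension of shifts of retracts of these towers, and is therefore pro-null. The diagonal principle shows that $\alpha$ is a pro-equivalence.

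The fiber of $\beta$ is $F_n(\calX^\bullet/P^n\calX^\bullet)$. For fixed $m$, \eqref{eq:gr} shows that $\calX^\bullet/P^m\calX^\bullet$ has a finite filtration whose quotients are the objects $Z=\Sym^jQ\calX^\bullet$ with $1\leq j<m$. Each $Z$ has an extra codegeneracy, which contracts its augmented normalized cochain complex. Up to a shift, $F_nZ$ is the total complex of the part of this cochain complex in degrees $-1,\dots,n$. The contraction is thus a nullhomotopy of $F_{n+1}Z\to F_nZ$. Hence $\{F_n(\calX^\bullet/P^m\calX^\bullet)\}_n$ is pro-null, and the diagonal principle applies again.
\end{proof}

\section{Completeness criteria on homotopy groups}\label{sec:criteria}

Throughout this section $X\in s\calC$ and $I=\pi_0X$. We shall prove two propositions.

\begin{prop}\label{prop:tame}
Suppose that $I$ is tame. If $M$ is a simplicial $X$-module whose homotopy groups are elementwise complete, then $M$ is complete.
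\end{prop}

\begin{prop}\label{prop:baire}
Suppose that $X$ is complete.
\begin{enumerate}
\item If $W$ is a finitely generated ideal of $I$ and $I^r\subseteq W+I^{r+1}$ for some $r\geq1$, then $I^r\subseteq W$.
\item If $I$ is countably generated as an ideal, then such $W$ and $r$ exist.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the completeness theorem, parts (2) and (3)]
Part (2) follows from Corollary \ref{cor:modules}, Lemma \ref{lem:elementwise}(1) and Proposition \ref{prop:tame}. For part (3), it remains to show that if $X$ is complete then a power of $I$ lies in a finitely generated ideal. When $I$ is countably generated, this is Proposition \ref{prop:baire}. When $I/I^2$ is finitely generated, we have $I=W+I^2$ for some finitely generated $W$, and Proposition \ref{prop:baire}(1) gives $I=W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
For an ideal $W$ of $I$, let $E(W)$ be the set of vertices of $X$ whose classes lie in $W$. Define a tower $G^W$ by
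\[G^W_n=\Gamma_n^{E(W\cap I^n)}M .\]
Since $W^n\subseteq W\cap I^n\subseteq W$, Lemma \ref{lem:change} shows that $\Gamma^{E(W\cap I^n)}M\to\Gamma^{E(W)}M$ is a pro-equivalence for each $n$. By the diagonal principle, so is $G^W\to\Gamma^{E(W)}M$. It therefore suffices to prove that $\holim G^I\simeq0$. If $W$ is finitely generated, then $\holim G^W\simeq0$ by Lemmas \ref{lem:change} and \ref{lem:elementwise}(2).

We claim that for each $q$ the map
\[\colim_W\prod_n\pi_qG_n^W\longrightarrow\prod_n\pi_qG^I_n\]
is bijective, where $W$ runs over the finitely generated ideals of $I$. The functor $E\mapsto\pi_q\Gamma^E_nM$ commutes with filtered unions. So the $n^\textup{th}$ coordinate of an element of the target comes from $\pi_q\Gamma^{E_n}_nM$ for a finite set $E_n\subseteq E(I^n)$. Listing the classes of $E_1,E_2,\dots$ in order gives a sequence that tends to zero. By tameness they all lie in a single finitely generated $W$, which proves surjectivity. Similarly, suppose that an element of $\prod_n\pi_qG^W_n$ maps to zero. Its $n^\textup{th}$ coordinate dies after a finite subset of $E(I^n)$ is adjoined to $E(W\cap I^n)$. A single finitely generated $W'\supseteq W$ contains the classes of all these subsets, which proves injectivity.

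A tower $G$ has zero homotopy limit if and only if $1-\mathrm{shift}$ is bijective on $\prod_n\pi_qG_n$ for every $q$. This holds for $G^W$ whenever $W$ is finitely generated, so by the claim it holds for $G^I$.
\end{proof}

The next proof follows the pattern of the open mapping theorem; compare \cite{Bha}.

\begin{proof}[Proof of Proposition \ref{prop:baire}]
Let $E$ be a family of vertices that generates $I$ as an ideal, and write $S=S_E$ and $J=J_E$. Represent $X^+$ by a non-negatively graded complex $F$ of free $S$-modules, so that $F_0/\partial F_1=I^+$. By Corollary \ref{cor:modules}, $F\to\widehat F$ is a quasi-isomorphism. Hence $F_0\to I^+$ extends to an $S$-linear map $\rho:\widehat F_0\to I^+$ with kernel $\partial\widehat F_1$. Let $O_n$ be the kernel of $\widehat F_0\to F_0/J^nF_0$. Modulo $I^n$, the map $\rho$ is the composite $\widehat F_0\to F_0/J^nF_0\to I^+/I^n$, since both maps kill $\partial\widehat F_1$ and they agree on $F_0$. So $\rho(O_n)\subseteq I^n$.

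For (1), choose $E$ so that some of the variables, say $t_1,\dots,t_j$, map to generators of $W$. The hypothesis gives
\[J^rF_0\subseteq(t_1,\dots,t_j)F_0+\partial F_1+J^{r+1}F_0 .\]
Multiplying by $J^i$, we obtain for every $i\geq0$
\[J^{r+i}F_0\subseteq(t_1,\dots,t_j)J^iF_0+\partial(J^iF_1)+J^{r+i+1}F_0 .\]
Successive approximation now shows that $J^rF_0\subseteq(t_1,\dots,t_j)\widehat F_0+\partial\widehat F_1$. Applying $\rho$ gives $I^r\subseteq W$.

For (2), write $I$ as the union of finitely generated ideals $W_1\subseteq W_2\subseteq\cdots$. The $O_n$ form a neighborhood basis of zero for a complete metrizable group topology on $O_1$, and $O_1$ is the union of its subgroups $O_1\cap\rho^{-1}(W_j)$. By Baire's theorem, the closure of one of them has an interior point, and so contains some $O_r$. Then $J^rF_0\subseteq\rho^{-1}(W_j)+O_{r+1}$, and applying $\rho$ gives $I^r\subseteq W_j+I^{r+1}$.
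\end{proof}

\begin{cor}
If $k$ is a field and $\pi_0X$ has at most countable dimension, then $X$ is complete if and only if $\pi_0X$ is nilpotent.
\end{cor}
\begin{proof}
Nilpotence suffices by part (2) of the completeness theorem. If $X$ is complete, then $I\to\lim I/I^n$ is onto, by the Milnor sequence. This limit has uncountable dimension unless $I^r=I^{r+1}$ for some $r$. Now apply Proposition \ref{prop:baire}(1) with $W=0$.
\end{proof}

Tameness does not imply that a power of $I$ lies in a finitely generated ideal. For example, let $I\subset\prod_{i\geq1}tk[[t]]$ consist of the sequences whose orders tend to infinity. No power of $I$ lies in a finitely generated ideal, because $I^r$ contains the sequences with $t^r$ in one place and zero elsewhere. Given $a_n\to0$ in $I$, let $o_i$ be the minimum of $i$ and the orders of the $i^\textup{th}$ coordinates of the $a_n$. Then $o_i\to\infty$. Let $w\in I$ have coordinates $t^{\lfloor o_i/2\rfloor}$ where $o_i\geq2$, and zero elsewhere. All the $a_n$ lie in the ideal generated by $w$ and the elements $t$ of the finitely many factors with $o_i=1$. So $I$ is tame.

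\section{Sharpness of the criterion}\label{sec:sharp}

Both parts of the sharpness theorem use the fact that a complete module admits infinite sums, as in the theory of contramodules (see \cite{Pos}).

\begin{lem}\label{lem:sums}
Let $I$ be a discrete algebra, and let $N$ and $N'$ be discrete $I$-modules. Suppose that $N$ is complete, and that $N'$ is either complete or $I$-adically separated. Let $y_n\in N$ be elements and $\lambda_n:N\to N'$ module maps, with $\lambda_n(y_m)=0$ for $m\neq n$. If $a_n\in I$ tends to zero $I$-adically, then there is a finitely generated ideal $W$ of $I$ with $a_n\lambda_n(y_n)\in WN'$ for all $n$.
\end{lem}
\begin{proof}
Take $E=I$, and omit it from the notation. Lift the $a_n$ to elements $s_n\in J$ that tend to zero $J$-adically. Let $\gamma:F=\bigoplus_nS\to N$ send the $n^\textup{th}$ basis vector to $y_n$. The sequence $\sigma=(s_n)$ is an element of $\widehat F=\pi_0\Lambda F$. Let $y\in N\cong\pi_0\Lambda N$ be its image under $\Lambda\gamma$. Since $\sigma$ vanishes in $F/JF$, we have $y\in JN$. Hence $y\in WN$ for some finitely generated $W$.

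The composite $\lambda_n\gamma$ factors through the $n^\textup{th}$ coordinate $F\to S$, which sends $\sigma$ to $s_n$. So $\lambda_n(y)$ and $a_n\lambda_n(y_n)$ have the same image in $\pi_0\Lambda N'$. Under either hypothesis on $N'$, the map $N'\to\pi_0\Lambda N'$ is injective. Thus $a_n\lambda_n(y_n)=\lambda_n(y)\in WN'$.
\end{proof}

\begin{proof}[Proof of the sharpness theorem, part (1)]
Let $N=\prod_{\bbN}I^+$, which is elementwise complete. Let $X$ be the trivial square-zero extension $I\oplus N[1]$. If $X$ were complete, then $I^+$ and $N$ would be complete $I$-modules, by Corollary \ref{cor:modules}. Lemma \ref{lem:sums}, applied to the unit vectors of $N$ and the projections $N\to I^+$, would then show that $I$ is tame.
\end{proof}

Part (2) requires a complete algebra that is not tame. We obtain one from perfect rings, in which extraction of roots factors each element separately, although no finite set need divide a given infinite sequence. Ultraproducts carry the construction to characteristic zero.

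Fix a nonprincipal ultrafilter $\calU$ on $\bbN$. Choose algebraically closed fields $L_i$ of characteristics $p_i>0$ such that the ultraproduct $L=\prod_\calU L_i$ receives a ring map from $k$. To do so, pick a residue field $\kappa$ of $k$. If $\kappa$ has positive characteristic, let every $L_i$ be its algebraic closure. Otherwise take the $p_i$ distinct and the $L_i$ of cardinality greater than that of $\kappa$. By Corollary \ref{cor:modules}, \emph{we may assume that $k=L$}.

Let $L_i'$ be an algebraically closed transcendental extension of $L_i$. Let $B_i'$ be the ring of polynomials over $L'_i$ in variables $u,v,x_1,x_2,\dots$, with non-negative exponents in $\bbZ[1/p_i]$, graded by total degree. Let $B_i\subset B_i'$ be the subring in which every monomial involving neither $u$ nor $v$ has its coefficient in $L_i$. It is a perfect ring. Deleting the terms that involve $u$ or $v$ maps $B_i$ onto the ring $A_i$ of such polynomials over $L_i$ in $x_1,x_2,\dots$. As a $B_i$-module,
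\[N_i:=B_i'/B_i\cong(L_i'/L_i)\otimes_{L_i}A_i\]
is a direct sum of infinitely many copies of $A_i$, generated in degree zero.

For a sequence of graded groups $M_i$, put
\[M^*=\textstyle\prod_\calU M_i,\qquad M^*_{\geq d}=\prod_\calU(M_i)_{\geq d},\qquad M^\sharp=M^*\big/\bigcap_dM^*_{\geq d}.\]
This is a form of Schoutens' cataproduct \cite{Scho}. It has two properties that we need.
\begin{enumerate}
\item[(a)] \emph{$M^\sharp=\lim_dM^*/M^*_{\geq d}$.} Given a compatible sequence $y^{(d)}\in M^*$, choose decreasing sets $U_d\in\calU$, with empty intersection, such that $y_i^{(d+1)}-y_i^{(d)}\in(M_i)_{\geq d}$ for $i\in U_d$. A limit is obtained by setting $y_i=y_i^{(d)}$ for $i\in U_d\setminus U_{d+1}$.
\item[(b)] \emph{The construction $\sharp$ preserves exact sequences of homogeneous maps whose degrees do not depend on $i$.} Suppose that $(y_i)$ lies in the kernel of $g^\sharp$. Discarding the homogeneous components of $y_i$ that are not killed by $g_i$ does not change its class in $M^\sharp$, and what remains can be lifted for each $i$.
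\end{enumerate}

Write $\fn_d=B^*_{\geq d}$ and $\fn_\infty=\bigcap_d\fn_d$. Put $\fm_d=\fn_d/\fn_\infty$ and $\fm=\fm_1$. Then $\fm$ is a non-unital $L$-algebra, and $R:=\fm^+$ is a subring of $B^\sharp$.

\begin{prop}\label{prop:mcomplete}
The discrete algebra $\fm$ is complete.
\end{prop}
\begin{proof}
Use the large family $E=\fn_1\to\fm$, and omit it from the notation. Proposition \ref{prop:koszul} says that $(S/J)\Lotimes_S\fn_\infty\simeq0$ and that $\{(S/J)\Lotimes_S\fn_d\}_d$ is pro-null. So $\{(S/J)\Lotimes_S\fm_d\}_d$ is pro-null. Each $J^j/J^{j+1}$ is a direct sum of copies of $S/J$, so $\{(S/J^n)\Lotimes_S\fm_d\}_d$ is pro-null for every $n$. Interchanging homotopy limits gives $\holim_d\Lambda\fm_d\simeq0$. The modules $\fm/\fm_d$ are nilpotent, hence complete. Using (a), we obtain equivalences under $\fm$
\[\Lambda\fm\simeq\holim_d\Lambda(\fm/\fm_d)\simeq\holim_d\fm/\fm_d\simeq\fm .\qedhere\]
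\end{proof}

\begin{proof}[Proof of the sharpness theorem, part (2)]
Factor the augmentation of $L[u,v]$ as a cofibration $L[u,v]\to T$ followed by a weak equivalence $T\to L$. Let $X$ be the augmentation ideal of $R\otimes_{L[u,v]}T$. As an $R$-module, $X^+$ is equivalent to the Koszul complex of $u,v$ on $R$, whose homology we denote by $H_*(u,v;R)$. The family $\fm$ is large for both $X$ and $\pi_0X$, so the completeness of either algebra can be tested on its underlying $R$-module. The Koszul complex is built from four copies of $R$, and hence $X$ is complete by Proposition \ref{prop:mcomplete}.

The sequence $u,v$ is regular on each $B_i'$. By (b), its Koszul homology on $B'^\sharp$ vanishes in positive degrees. As $R\subseteq B'^\sharp$, we get $H_2(u,v;R)=0$. Thus $\pi_qX=0$ for $q\geq2$.

Suppose that $\pi_0X$ is complete. Then $H_0(u,v;R)$ is a complete $R$-module, and therefore so is $H_1(u,v;R)$. The quotient $B^\sharp/R$ is killed by $\fm$. Hence the same is true of the kernel and cokernel of $H_1(u,v;R)\to H_1(u,v;B^\sharp)$, and the target of this map is complete. By (b) there is an exact sequence
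\[0\to B^\sharp\to B'^\sharp\to N^\sharp\to0,\]
and $u$ and $v$ act as zero on $N^\sharp$. Consequently
\[N^\sharp=H_2(u,v;N^\sharp)\cong H_1(u,v;B^\sharp)\]
is a complete $R$-module.

The decompositions of the $N_i$ as sums of copies of $A_i$ provide elements $y_n\in N^\sharp$ and $R$-linear maps $\lambda_n:N^\sharp\to A^\sharp$ with $\lambda_n(y_m)=\delta_{nm}$. The module $A^\sharp$ is $\fm$-adically separated. Apply Lemma \ref{lem:sums} with $a_n=x_n^n\in\fm^n$. It yields $w_1,\dots,w_r\in\fm$ such that the ideal $(w_1,\dots,w_r)A^\sharp$ contains $x_n^n$ for every $n$. This ideal is proper, since it lies in the image of $A^*_{\geq1}$.

On the other hand, $x_1,x_2^2,\dots,x_{r+1}^{r+1}$ is a regular sequence on each $A_i$, and so by (b) on $A^\sharp$. In any commutative ring, if an ideal $(w_1,\dots,w_r)$ contains a regular sequence of length $\ell$, then the Koszul homology of $w_1,\dots,w_r$ vanishes in degrees greater than $r-\ell$ \cite[Theorem 1.6.16]{BH}. With $\ell=r+1$ this says that $A^\sharp/(w_1,\dots,w_r)A^\sharp=0$, a contradiction. So $\pi_0X$ is not complete.

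Finally, the trivial square-zero extension $X'=\pi_0X\oplus(\pi_1X)[1]$ has the same graded algebra of homotopy groups as $X$. It has $\pi_0X$ as a retract, so it is not complete.
\end{proof}

\appendix
\section{Koszul homology in ultraproducts of perfect rings}

For a subset $E$ of a commutative ring and a module $M$, let $\Kos_E(M)=\bigwedge^*\bbZ[E]\otimes M$ be the Koszul complex on all the elements of $E$. Here $\bbZ[E]$ is the free abelian group on $E$. The homology of $\Kos_E(M)$ is killed by $E$, and in the notation of Section \ref{sec:adic} the complex represents $(S_E/J_E)\Lotimes_{S_E}M$. We keep the notation $B_i$, $B^*$, $\fn_d$ and $\fn_\infty$ of Section \ref{sec:sharp}, and prove the following.

\begin{prop}\label{prop:koszul}
Let $E=\fn_1$. The complex $\Kos_E(\fn_\infty)$ is acyclic, and the tower $\{\Kos_E(\fn_d)\}_d$ is pro-null.
\end{prop}

In a perfect ring of characteristic $p$, the power $f^a$ is defined for every positive $a\in\bbZ[1/p]$. Put $\theta=\lfloor p/2\rfloor/p$, so that $1/3\leq\theta\leq1/2$, and write $f^{(j)}=f^{\theta^j}$. Then:
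\begin{itemize}
\item $f^{(j)}=g_jf^{(j+1)}$, where $g_j=f^{\theta^j-\theta^{j+1}}$ is a multiple of $f^{(j+1)}$;
\item $f^{(j)}$ divides $(f^{(j+1)})^3$;
\item if $f\in(B_i)_{\geq d}$, then $f^{(j)}\in(B_i)_{\geq d/3^j}$.
\end{itemize}
We apply these operations coordinatewise in an ultraproduct of perfect rings, whose characteristics may vary. For elements $f_1,\dots,f_r$ of such an ultraproduct, define
\[\fa(f_1,\dots,f_r)=\bigcup_j\bigl(f_1^{(j)},\dots,f_r^{(j)}\bigr).\]
The first lemma adapts a standard argument for perfect rings; compare \cite[Lemma 3.16]{BS}.

\begin{lem}\label{lem:roots}
Let $B$ be an ultraproduct of perfect rings of prime characteristics, and let $\fa=\fa(f_1,\dots,f_r)$. If $\fa\subseteq E\subseteq B$, then $\Kos_E(\fa)$ is acyclic.
\end{lem}
\begin{proof}
We first show that $B/\fa$ is reduced. This is clear for $r=0$. For $r\geq1$, suppose that $h^2\in(f_1,\dots,f_r)$ in a perfect ring of characteristic $p$. Let $\mu\geq2r$ be a power of $p$, and put $\nu=\lfloor\mu/2r\rfloor\geq\mu/4r$. Then
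\[h^\mu\in(f_1,\dots,f_r)^{\lfloor\mu/2\rfloor}\subseteq(f_1^\nu,\dots,f_r^\nu).\]
Taking $\mu^\textup{th}$ roots shows that $h\in(f_1^{(s)},\dots,f_r^{(s)})$ whenever $2^s\geq4r$. The bound on $s$ does not involve $p$, so the same implication holds in $B$. Applying it to $f_1^{(j)},\dots,f_r^{(j)}$ shows that $\fa$ is a radical ideal.

For $f\in B$, let $\Theta(f)$ be the colimit over $j$ of the complexes $B\xrightarrow{f^{(j)}}B$, placed in degrees $1$ and $0$. The transition maps are $g_j$ in degree $1$ and the identity in degree $0$. This is a complex of flat modules. Let $\overline B$ be a reduced quotient of $B$. If $y\in\overline B$ and $yf^{(j)}=0$, then $(yf^{(j+1)})^3=0$, and so $yg_j=0$. Hence $\Theta(f)\otimes_B\overline B\simeq\overline B/\fa(f)\overline B$. By induction on $r$, the complex $\Theta(f_1)\otimes_B\dots\otimes_B\Theta(f_r)$ is a flat resolution of $B/\fa$.

If $N$ is a module killed by $\fa$, then $\Theta(f_l)\otimes_BN=N$ for each $l$, because the $g_j$ act as zero. So $N\to(B/\fa)\Lotimes_BN$ is an equivalence, and $\fa\Lotimes_BN\simeq0$. Now $\Kos_E(B)$ is a bounded below complex of free modules whose homology is killed by $\fa$. Therefore $\Kos_E(\fa)\simeq\fa\Lotimes_B\Kos_E(B)$ is acyclic.
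\end{proof}

In this argument the roots needed to kill a cycle grow with the number of elements it involves. To remove that dependence we pass to a complex whose generators have bounded size. The Breen--Deligne theorem \cite[Theorem 4.5]{Cond} provides a resolution $\mathrm{BD}_\bullet(M)\to M$, functorial in the abelian group $M$, in which each $\mathrm{BD}_j(M)$ is a finite direct sum of groups $\bbZ[M^r]$. The number of summands and the exponents $r$ do not depend on $M$. By Yoneda's lemma, the differentials are fixed integer combinations of maps given by integer matrices.

Let $E$ be a subset and $M$ an ideal of a commutative ring. By functoriality, the elements of $E$ act on $\mathrm{BD}_\bullet(M)$ by commuting chain maps. We may therefore form the total Koszul complex
\[C(E,M)=\textstyle\bigwedge^*\bbZ[E]\otimes\mathrm{BD}_\bullet(M).\]
It is naturally quasi-isomorphic to $\Kos_E(M)$, and $C(E,M')\subseteq C(E,M)$ if $M'\subseteq M$. It has a basis of \emph{elementary chains}, meaning chains $\pm e_1\wedge\dots\wedge e_j\otimes[m_1,\dots,m_r]$. The \emph{length} of a chain is the least number of elementary chains that sum to it. The boundary of an elementary $q$-chain has length at most a constant $b_q$, and its entries are fixed integer polynomials in the original entries.

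In a given degree, sums of boundedly many elementary chains come in finitely many shapes. Whether such a sum vanishes depends only on which of its entries coincide. So assertions about cycles and boundaries of bounded length are first-order, and \L o\'s's theorem applies to them.

\begin{lem}\label{lem:bounded}
For all $q$ and $\ell$ there is an integer $m\geq1$ with the following property. For every real $d\geq1$, each $q$-cycle of length at most $\ell$ in $C(\fn_1,\fn_{md})$ is the boundary of a chain of length at most $m$ in $C(\fn_1,\fn_d)$.
\end{lem}
\begin{proof}
By \L o\'s's theorem, it suffices to find a single $m$ that works for all $i$ when each $\fn_d$ is replaced by $(B_i)_{\geq d}$. Suppose that there is none, and choose a counterexample $(i_m,d_m,z_m)$ for each $m$. Taking ultraproducts over $m$, put
\[B=\textstyle\prod_\calU B_{i_m},\qquad E=\prod_\calU(B_{i_m})_{\geq1},\qquad M=\prod_\calU(B_{i_m})_{\geq d_m}.\]
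The $z_m$ define a cycle $z\in C_q(E,M)$. Let $f_1,\dots,f_r$ be its entries from $M$, and put $\fa=\fa(f_1,\dots,f_r)$. The $m^\textup{th}$ coordinate of $f_l^{(j)}$ lies in degrees at least $md_m/3^j$, which is at least $d_m$ when $m\geq3^j$. So $\fa\subseteq M\subseteq E$.

Now $z$ is a cycle of $C(E,\fa)$, which is acyclic by Lemma \ref{lem:roots}. Thus $z$ bounds a chain of some finite length $\ell'$ in $C(E,M)$. By \L o\'s's theorem, there is an $m\geq\ell'$ for which $z_m$ bounds a chain of length at most $\ell'$ in $C((B_{i_m})_{\geq1},(B_{i_m})_{\geq d_m})$. This contradicts the choice of $z_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:koszul}]
If $f\in\fn_\infty$, then every $f^{(j)}$ lies in $\fn_\infty$. So $\fn_\infty$ is a filtered union of ideals $\fa(f_1,\dots,f_r)$, and the first assertion follows from Lemma \ref{lem:roots}.

For the second, write $C(d)=C(\fn_1,\fn_d)$. We show by induction on $q$ that there are integers $r_q\geq1$ and $\ell_q\geq0$ with the following property. For every $d\geq1$ there are homomorphisms
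\[h_j:C_j(r_qd)\to C_{j+1}(d)\qquad(j\leq q)\]
such that $\partial h_j+h_{j-1}\partial$ is the inclusion, and $h_q$ sends elementary chains to chains of length at most $\ell_q$. For $q=-1$, take $r_{-1}=1$ and $\ell_{-1}=0$.

Given $r_q$ and $\ell_q$, let $m$ be the integer supplied by Lemma \ref{lem:bounded} for degree $q+1$ and length $1+b_{q+1}\ell_q$. Put $r_{q+1}=mr_q$ and $\ell_{q+1}=m$. For $d\geq1$, take the maps $h_j:C_j(r_qmd)\to C_{j+1}(md)$, $j\leq q$, given by the inductive hypothesis. If $x$ is an elementary basis chain of $C_{q+1}(r_qmd)$, then $x-h_q\partial x$ is a cycle of length at most $1+b_{q+1}\ell_q$ in $C_{q+1}(md)$. It therefore bounds a chain of length at most $m$ in $C(d)$, and we define $h_{q+1}x$ to be such a chain. This completes the induction.

It follows that $\pi_q\Kos_E(\fn_{r_qd})\to\pi_q\Kos_E(\fn_d)$ is zero for all $q\geq0$ and $d\geq1$.
\end{proof}

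\end{document}
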